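\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[Toric manifolds over simple polytopes]{Toric manifolds over simple polytopes and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25, 57S12; Secondary 52B05, 03D35, 05C15}
\keywords{Toric manifold, nonsingular fan, coloring, undecidability}
\begin{abstract}
We prove that no algorithm decides whether a simplicial sphere underlies a complete nonsingular fan, that is, whether it comes from a compact nonsingular toric variety. This holds in every fixed dimension $n\geq 13$, even for spheres dual to simple $n$-polytopes that carry quasitoric manifolds. The existence of a quasitoric manifold with an invariant almost complex structure over a given polytope is undecidable as well. The proof expands walls of a fan into $(\Z_2)^r$-colored configurations of cells that force linear relations over the integers.
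\end{abstract}
\maketitle

\section{Introduction}

In 1970, Demazure \cite{De} showed how to build an algebraic variety from a fan. The compact nonsingular toric varieties of complex dimension $n$, or \emph{toric manifolds}, correspond to the complete nonsingular fans in a lattice of rank $n$ (see \cite{CLS}). The cones of such a fan form a simplicial $(n-1)$-sphere $K$. If $K$ is dual to a simple polytope $P$, then $P$ is the orbit space of the compact torus, and one speaks of a toric manifold \emph{over} $P$.

\vskip .2cm

It is an old problem to say which spheres occur. Every polygon does. Gretenkort, Kleinschmidt and Sturmfels \cite{GKS} answered a question of Ewald by showing that most cyclic polytopes do not. The answer is known when $K$ has at most $n+3$ vertices (\cite{Kl}, \cite{B}, \cite{CP}). Suyama showed that every $2$-sphere with at most $18$ vertices occurs \cite{S2}, and that some non-polytopal spheres occur \cite{S1}. Delaunay \cite{Dl} showed that a $3$-polytope carrying a projective toric manifold has a triangular or quadrangular face.

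\vskip .2cm

Let us recall the topological side of the problem. Davis and Januszkiewicz \cite{DJ} kept only one property of a nonsingular fan, namely that the vectors of each maximal cone form a basis. An assignment of vectors with this property is a \emph{characteristic function}. Over $\Z$ it defines a \emph{quasitoric manifold}, and over $\Z_2$ it defines a \emph{small cover}. Choi, Jang and Vall\'ee \cite{CJV} determined the spheres with $n+4$ vertices that have characteristic functions. Recently Choi and Jang \cite{CJ} found a polytope with a small cover but no quasitoric manifold.

\vskip .2cm

Whether $P$ carries a small cover is a finite question. For toric manifolds the search is infinite, since one sphere may underlie infinitely many fans. So one may ask: \emph{is there any effective criterion for a simple polytope to carry a toric manifold}? We shall show that there is none (see Theorem~\ref{th:undecidable}). To our knowledge this is the first undecidability result for the problem. The closest result we know is due to Sturmfels \cite{St}: deciding whether a combinatorial polytope has a realization with rational vertices is equivalent to Hilbert's tenth problem over $\mathbb Q$.

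\vskip .2cm

Our method loosely resembles that of Bao and L\"u \cite{BL}, who take a graph colored by vectors over $\Z_2$ as the primary object and expand it into a manifold by attaching cells. We likewise prescribe a colored graph first and build the cells around it. The graph is complete, and its vertices use up all nonzero vectors of $(\Z_2)^r$. Such complete graphs appear in the obstruction of \cite[Example 1.22]{DJ}, and Barali\'c and \v Skrekovski \cite{BS} have constructed polytopes with small covers whose chromatic number reaches the resulting bound. We use them for another purpose, as follows.

\vskip .2cm

First, we show that a complete colored graph, attached suitably to two vertices $x$ and $y$, forces an exact linear relation between their vectors in every nonsingular fan (see Lemma~\ref{lm:lock}). We call this configuration a \emph{lock}, and we show that it can be built inside two adjacent cones (see Theorem~\ref{th:block}).

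\vskip .2cm

Next, we turn a Diophantine equation into conditions of parallelism on a finite set of points, in the manner of von Staudt and Mn\"ev \cite{Mn}. The points become the twisting data of a toric bundle, and locks enforce the conditions (see Theorem~\ref{th:main}). The main difficulty is that a solution may be arbitrarily large, while the sphere must be fixed in advance. So we may never resolve a singular cone whose shape depends on the solution. All resolutions below take place in pieces of constant shape.

\section{Notation and main results}

By a \emph{sphere of rank $n$} we mean the boundary complex $K$ of a simplicial $n$-polytope. Faces are sets of vertices, and we write $\sigma x$ for $\sigma\cup\{x\}$. A \emph{wall} is a face $\delta$ with $n-1$ vertices. It lies in exactly two facets $\delta x$ and $\delta y$, and we call $x,y$ its \emph{poles}. In a join such as $\{x,y\}*\delta$, the symbol $\{x,y\}$ denotes two isolated points.

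A \emph{labelling} $\lambda$ of $K$ assigns to each vertex a primitive vector in a lattice $N$ of rank $n$. We write $\langle\sigma\rangle$ for the subgroup generated by the labels of a face $\sigma$. When only one labelling is in use, a vertex and its label are denoted by the same letter.

\begin{dfn}
Let $\lambda$ be a labelling of $K$.
\begin{enumerate}
\item A face is \emph{regular} if its labels are part of a basis of $N$. If all faces are regular, then $\lambda$ is a \emph{characteristic function}.
\item A characteristic function is \emph{positive} if the poles of each wall lie on opposite sides of the hyperplane spanned by that wall.
\item We call $\lambda$ a \emph{fan} if its linear extension from the cone over $K$ to $N\otimes\R$ is a homeomorphism. A fan is \emph{nonsingular} if all faces are regular.
\end{enumerate}
\end{dfn}

\begin{rem}
Thus our fans are always complete and simplicial, and a nonsingular fan is a positive characteristic function. Let $P$ be dual to $K$. Then $P$ carries a toric manifold if and only if $K$ has a nonsingular fan. By Kustarev's theorem \cite{Ku}, $P$ carries a quasitoric manifold with an invariant almost complex structure if and only if $K$ has a positive characteristic function.
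\end{rem}

\begin{dfn}
Let $\alpha$ be a face of $K$, possibly empty, and put $r=n-|\alpha|$. A \emph{lock on $(x,y;\alpha)$} consists of vertices $q_j$ and walls $\rho_j$, for $1\leq j\leq 2^r-2$, such that
\begin{enumerate}
\item $x,q_1,\ldots,q_{2^r-2}$ are distinct and pairwise adjacent in the link of $\alpha$;
\item $\rho_j$ contains $\alpha q_j$ and has poles $x,y$.
\end{enumerate}
The \emph{faces of the lock} are $\alpha q_iq_j$, $\rho_jx$ and $\rho_jy$.
\end{dfn}

\begin{lem}\label{lm:lock}
Suppose $r\geq2$ and $K$ contains a lock on $(x,y;\alpha)$. Then $x+y\in\langle\alpha\rangle$ for every positive characteristic function on $K$.
\end{lem}

\begin{proof}
We work in the lattice $N'=N/\langle\alpha\rangle$ of rank $r$, and call the class of a vector in $N'/2N'$ its color. By condition (1), the $2^r-1$ vertices $x,q_1,q_2,\ldots$ have distinct nonzero colors. So every nonzero color occurs among them.

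Let $\ell_j:N'\to\Z$ be the functional that vanishes on $\rho_j$ and has $\ell_j(x)=1$. Since $\rho_jy$ is regular, positivity gives $\ell_j(y)=-1$. Suppose that $x+y\neq0$ in $N'$, and let $w$ be a primitive vector parallel to it. Then $\ell_j(w)=0$ for all $j$. The color of $w$ is nonzero, and it differs from that of $x$ because $\ell_1(x)=1$. Hence $w+x$ has the color of some $q_j$. But $\ell_j(w+x)=1$ and $\ell_j(q_j)=0$, a contradiction.
\end{proof}

We consider the following three questions.
\begin{enumerate}
\item[(Q1)] Can one decide whether a simple polytope carries a toric manifold?
\item[(Q2)] Can one decide whether it carries a quasitoric manifold with an invariant almost complex structure?
\item[(Q3)] Does it help to know beforehand that it carries a quasitoric manifold?
\end{enumerate}
All three are answered by the next two theorems.

\begin{thm}\label{th:main}
Fix $n\geq13$. There is an algorithm which produces, from a polynomial $D$ with integer coefficients, a sphere $K_D$ of rank $n$ with the following properties.
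\begin{enumerate}
\item $K_D$ has a characteristic function.
\item If $D$ has an integer zero, then $K_D$ has a nonsingular fan.
\item If $K_D$ has a positive characteristic function, then $D$ has an integer zero.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:undecidable}
Fix $n\geq13$. No algorithm decides whether a given simple $n$-polytope carries a toric manifold. No algorithm decides whether it carries a quasitoric manifold with an invariant almost complex structure. Both statements remain true if the input is restricted to polytopes that carry quasitoric manifolds.
\end{thm}

\begin{rem}
Although the spheres $K_D$ are polytopal, we do not claim that their fans are projective. Our proof leaves open the corresponding question for projective toric manifolds, that is, for Delzant polytopes. It also leaves open the dimensions $3\leq n\leq12$.
\end{rem}

\section{Expanding a wall into a lock}

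Let us first collect three standard facts.

\vskip .2cm

(F1) To \emph{subdivide} a face $\sigma$ of a sphere means to replace $\sigma$ by the Schlegel diagram of a simplicial polytope, based at a facet identified with $\sigma$, and to join the new faces with the link of $\sigma$. If the polytope is a simplex, this is a stellar subdivision. Only the faces containing $\sigma$ disappear. The result is again polytopal. Indeed, a Schlegel diagram is the projection of a concave piecewise linear function (see \cite[Lecture 5]{Z}), and one may push the new vertices slightly out of the old polytope according to this function.

\vskip .2cm

(F2) Suppose that the vectors of a fan move continuously in $N\otimes\R$, and that those of each facet stay linearly independent. Then they continue to form a fan. Indeed, the induced map from $K$ to the unit sphere keeps degree one and preserves the orientation of each facet. In particular, suppose we have nonsingular fans on $K_1$ and $K_2$ in lattices $N_1$ and $N_2$. Add arbitrary vectors of $N_2$ to the labels of $K_1$. The result is a nonsingular fan on $K_1*K_2$ in $N_1\oplus N_2$.

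\vskip .2cm

(F3) Every fan can be made nonsingular by stellar subdivisions that preserve all its regular faces \cite[Theorem 11.1.9]{CLS}.

\vskip .2cm

In the next two lemmas, $\delta$ is a wall of a fan, $x,y$ are its poles, and $\alpha\subseteq\delta$ is a face such that
\begin{equation}\label{eq:rel}
x+y=\sum_{z\in\alpha}z.
\end{equation}
The subdivisions will take place only at $\delta$ and at walls with poles $x,y$ created from it. Old vertices keep their labels.

\begin{lem}\label{lm:wall}
Suppose $\alpha\subseteq\gamma\subseteq\delta$ and $\gamma x$ is regular. After stellar subdivisions one obtains a fan with a wall $\rho\supseteq\gamma$ with poles $x,y$, such that $\rho x$ and $\rho y$ are regular and all vertices of $\rho\setminus\gamma$ are new.
\end{lem}

\begin{proof}
We use induction on $|\delta\setminus\gamma|$. If $\gamma=\delta$, then $\delta y$ is regular by \eqref{eq:rel}, and we are done.

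Otherwise $\delta\setminus\gamma$ spans a full-dimensional cone in $N/\langle\gamma x\rangle$. Choose a primitive vector in its interior and lift it to
$$q=\theta x+\sum_{d\in\delta}c_d\,d\in N.$$
Then $c_d>0$ for $d\notin\gamma$. Adding a large multiple of $\sum_{d\in\gamma}d$, we arrange that $c_d>|\theta|$ for $d\in\gamma$.

Subdivide $\delta$ stellarly, and give the new vertex the vector $q_\tau=\tau\theta x+\sum c_d\,d$, where $0\leq\tau\leq1$. For $\tau=0$ we have a fan. The new facets consist of $\delta\setminus\{d\}$, the new vertex, and one pole. Modulo $\delta\setminus\{d\}$, in the basis $x,d$, we have
$$q_\tau=(\tau\theta,c_d),\qquad x=(1,0),\qquad y=(-1,\epsilon),$$
where $\epsilon=1$ if $d\in\alpha$ and $\epsilon=0$ otherwise. Since $c_d>0$ and $c_d+\epsilon\tau\theta>0$, no facet degenerates. By (F2), the label $q=q_1$ gives a fan.

The face $\gamma qx$ is regular. Choose $d\in\delta\setminus\gamma$, and apply the induction hypothesis to the wall $(\delta\setminus\{d\})q$ and its face $\gamma q$.
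\end{proof}

\begin{lem}\label{lm:expand}
Suppose $n\geq7$, $|\alpha|\leq1$, and $\alpha x$ is regular. After subdivisions one obtains a fan containing a lock on $(x,y;\alpha)$ whose faces are regular. The walls $\rho_j$ are distinct, and all vertices of $\rho_j\setminus\alpha$ are new.
\end{lem}

\begin{proof}
Put $r=n-|\alpha|\geq6$. Subdivide $\delta$ by the Schlegel diagram of a cyclic $(n-1)$-polytope, so that there are $2^r-2$ new vertices $q_j$. Any three vertices of this polytope span a face, so every $\alpha q_iq_j$ is a face. Placing the diagram in the cone spanned by $\delta$ gives a fan with real vectors. By (F2), it remains a fan when each $q_j$ ranges over a small open cone $C_j\subset N\otimes\R$.

Put $N'=N/\langle\alpha\rangle$. Assign to the $q_j$ the distinct nonzero classes of $N'/2N'$ other than that of $x$. We choose lattice vectors $q_j\in C_j$ in these classes, one after another, so that $\alpha vq_j$ is regular for $v=x,q_1,\ldots,q_{j-1}$. This asks that $q_j$ be primitive in the lattice $N/\langle\alpha v\rangle$ of rank $r-1$. The choice of classes excludes divisibility by $2$. Among the lattice points of $C_j$ in the given class, those whose image is divisible by some odd prime have upper density at most $\sum_{p\geq3}p^{1-r}$. There are fewer than $2^r$ vertices $v$, and
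$$2^r\sum_{p\geq3}p^{1-r}\leq2\sum_{p\geq3}(2/p)^5<1.$$
So $q_j$ can be chosen.

Now, for each $j$ in turn, choose a wall in the subdivided $\delta$ that contains $\alpha q_j$. Apply Lemma~\ref{lm:wall} to it with $\gamma=\alpha q_j$, and call the resulting wall $\rho_j$. It contains no other $q_i$, so the later steps leave it alone. The faces $\alpha q_iq_j$ are smaller than walls, so they also survive.
\end{proof}

\begin{thm}\label{th:block}
Let $n\geq7$ and $k\in\{0,1\}$. Let $\delta$ be a simplex with $n-1$ vertices, and let $\alpha\subset\delta$ have $k$ vertices. There is a complex $A(n,k)$ with the following properties.
\begin{enumerate}
\item It is obtained from $\{x,y\}*\delta$ by successive subdivisions of faces that do not lie in the boundary $\{x,y\}*\partial\delta$.
\item It contains a lock on $(x,y;\alpha)$.
\item Suppose that $x$, $y$ and $\delta$ are labelled so that $\delta x$ is a basis and \eqref{eq:rel} holds. Then the new vertices can be labelled so that all facets are regular, and their cones triangulate the union of the cones of $\delta x$ and $\delta y$.
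\end{enumerate}
\end{thm}

\begin{proof}
All labellings as in (3) differ by isomorphisms of lattices, so it suffices to treat one. Add a vertex $w=-\sum_{d\in\delta}d$. Then $\{x,y\}*\partial(\delta w)$ is a nonsingular fan. Apply Lemma~\ref{lm:expand} to its wall $\delta$, and then apply (F3). The faces of the lock are regular, and so are all old faces not containing $\delta$. Hence these survive. Let $A(n,k)$ be the part that has replaced $\{x,y\}*\delta$.
\end{proof}

We use these complexes in two ways. Let $K$ be a sphere of rank $n\geq8$.
\begin{enumerate}
\item[(I)] Let $\delta$ be a wall with poles $x,y$, and let $\alpha\subset\delta$ have at most one vertex. Replace $\{x,y\}*\delta$ by $A(n,|\alpha|)$. This creates a lock on $(x,y;\alpha)$.
\item[(II)] Let $\delta$ be a face whose link is $\{a,a'\}*\{x,y\}$. Replace its star by $\{a,a'\}*A(n-1,0)$. This creates a lock on $(x,y;a)$.
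\end{enumerate}
We call both operations \emph{insertions with center $\delta$}. They are purely combinatorial, and by (F1) they produce spheres. An insertion removes only the faces that contain its center.

\begin{cor}\label{cor:insert}
Let $\lambda$ be a characteristic function on $K$. In case \textup{(I)} assume \eqref{eq:rel}. In case \textup{(II)} assume $a'=-a$ and $x+y\in\Z a$. Then $\lambda$ extends to a characteristic function on the new sphere. If $\lambda$ is a fan, so is the extension.
\end{cor}

\begin{proof}
Case (I) is Theorem~\ref{th:block}(3). In case (II), apply that statement in $N/\Z a$, and lift the new labels to $N$ arbitrarily. The new facets are regular. The old cones around $\delta$ and the new ones triangulate the same set, namely the full preimage of the union of the cones of $\delta x$ and $\delta y$ in the quotient. They agree on its boundary.
\end{proof}

Notice that in case (II) the vector $x+y$ may be any multiple of $a$, while the new sphere is always the same.

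\section{Colored graphs associated with polynomials}

Let $D(z_1,\ldots,z_m)$ be an integer polynomial. Put
$$G(z,w)=1-2\bigl(w^2+D(z)^2(1-w^2)\bigr).$$
Then $G(z,1)=-1$. For integers $z,w$, the equation $G=1$ holds exactly when $w=0$ and $D(z)=0$. Indeed, it fails for $|w|=1$, and for $|w|\geq2$ the number $w^2/(w^2-1)$ is not an integer.

Introduce an unknown for each step in the evaluation of $G$. This gives a finite system $\mathcal S$ in unknowns $t_0,\ldots,t_s$, consisting of $t_0=1$ and equations of the form
\begin{equation}\label{eq:basic}
t_k=t_i+t_jt_l.
\end{equation}
The equation $t_0=t_0+t_jt_0$ makes $t_j$ zero, and with $0$ and $1$ at hand \eqref{eq:basic} expresses sums, differences and products. We arrange that the integer solutions correspond to the pairs $(z,w)$, with $t_s=G(z,w)$. Thus $\mathcal S$ always has a solution with $t_s=-1$. It has one with $t_s=1$ if and only if $D$ has an integer zero.

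Now we translate $\mathcal S$ into geometry. The symbols
$$e,\ f,\ g_0,\ldots,g_s,\ h_0,\ldots,h_s$$
are called \emph{directions}. We shall define a finite set of \emph{points}, and \emph{constraints} $(U,U';a)$, where $U,U'$ are points and $a$ is a direction. If points and directions are given values in a lattice, the constraint means $U-U'\in\Z a$. To \emph{connect $U$ to $U'$ through $l$} means to add a new point $C$ with the constraints $(U,C;g_l)$ and $(C,U';h_l)$.

Start with points $E_0,\ldots,E_s$ and $F_0,\ldots,F_s$, and proceed as follows.
\begin{enumerate}
\item For $1\leq i\leq s$, impose $(E_i,E_0;e)$ and $(F_i,F_0;f)$, and connect $F_i$ to $E_i$ through $0$.
\item For $0\leq l\leq s$, connect $F_0$ to $E_l$ through $l$.
\item For each equation \eqref{eq:basic} of $\mathcal S$, add a point $W$, impose $(W,E_i;f)$ and $(W,F_j;e)$, and connect $W$ to $E_k$ through $l$.
\end{enumerate}
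Let $\Gamma$ be the bipartite graph whose vertices are the points and the constraints, in which $(U,U';a)$ is joined to $U$ and to $U'$ by edges of color $a$.

\begin{dfn}
Suppose that the directions are given values in a lattice. A \emph{drawing} of $\Gamma$ is a family of vectors $u_v$, one for each vertex, such that $u_v+u_w\in\Z a$ for every edge $vw$ of color $a$.
\end{dfn}

In a drawing, the vectors of the points satisfy all constraints. Conversely, such vectors extend to a drawing: give the constraint $(U,U';a)$ the vector $-u_U$.

\begin{lem}\label{lm:drawing}
\textup{(1)} Let $t$ be a solution of $\mathcal S$, and suppose $h_l-g_l=f-t_le$ for all $l$. Then there is a drawing with $u_{E_i}=t_ie$ and $u_{F_i}=t_if$.

\textup{(2)} Suppose that $e,f$ are linearly independent, and that $e,g_l,h_l$ are linearly independent for each $l$. If a drawing has $u_{E_0}=e$ and $u_{F_0}=f$, then $u_{E_i}=t_ie$ for some integer solution $t$ of $\mathcal S$.
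\end{lem}

\begin{proof}
We write $U$ for $u_U$.

(1) Put $W=t_ie+t_jf$. The three kinds of pairs to be connected have the differences
$$E_i-F_i=t_i(g_0-h_0),\quad E_l-F_0=g_l-h_l,\quad E_k-W=t_j(g_l-h_l).$$
So the intermediate points $C$ can be chosen. The other constraints clearly hold.

(2) We have $E_i=t_ie$ and $F_i=t_i'f$ with integers $t_i,t_i'$, and $t_0=t_0'=1$. Let $\Lambda_l$ be the span of $g_l$ and $h_l$. It does not contain a nonzero multiple of $e$. Step (2) gives $f\equiv t_le$ modulo $\Lambda_l$. In particular $f\equiv e$ modulo $\Lambda_0$, so step (1) gives $t_i'=t_i$. In step (3), the independence of $e$ and $f$ forces $W=t_ie+t_jf$. Hence
$$t_ke\equiv W\equiv(t_i+t_jt_l)e\pmod{\Lambda_l},$$
which is \eqref{eq:basic}.
\end{proof}

\section{Fans with prescribed walls}

We need fans in which many prescribed pairs of vectors are the poles of walls. Two extra dimensions give enough room for this. A fan is \emph{projective} if it is the normal fan of a polytope.

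\begin{lem}\label{lm:prescribe}
Suppose we are given a projective fan in a lattice $N_0$, and finitely many triples $(x,y;\alpha)$. Assume in each triple that $|\alpha|\leq1$, that $\alpha x$ and $\alpha y$ are faces, and that \eqref{eq:rel} holds. Then the fan is contained in a projective fan in $N_0\oplus\Z^2$ which has, for each triple, a wall $\delta\supseteq\alpha$ with poles $x,y$. No facet contains two of these walls.
\end{lem}

\begin{proof}
Let $\Pi_0$ be a simple rational polytope with the given normal fan. Write $\Pi_0(\sigma)$ for its face with normal cone $\sigma$. For a triple $\tau=(x,y;\alpha)$, join rational points in the relative interiors of $\Pi_0(\alpha x)$ and $\Pi_0(\alpha y)$ by a segment. The interior of this segment lies in the relative interior of $\Pi_0(\alpha)$. Prolong it slightly at both ends to a rational segment $I_\tau$.

Choose distinct vertices $w_\tau$ of a rational convex polygon in $\R^2$, and a rational square $Q$ in its interior. Let $\Pi_0^+$ be a rational polytope containing $\Pi_0$ in its interior. Put
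$$\Pi_1=\mathrm{conv}\Bigl((\Pi_0^+\times Q)\cup\bigcup_\tau I_\tau\times\{w_\tau\}\Bigr),\qquad \Pi=\Pi_1\cap(\Pi_0\times\R^2).$$
Over the interior of $Q$, the polytope $\Pi$ agrees with $\Pi_0\times\R^2$. So its normal fan contains the given fan.

A functional on $\R^2$ that is maximal only at $w_\tau$ exposes the edge $I_\tau\times\{w_\tau\}$ of $\Pi_1$, and the edge $J_\tau=(I_\tau\cap\Pi_0)\times\{w_\tau\}$ of $\Pi$. Let $C$ be the normal cone of $\Pi$ along $J_\tau$. It contains $\alpha$. The ends of $J_\tau$ are interior to the edge of $\Pi_1$, and at each of them just one more inequality of $\Pi_0$ becomes an equality. Therefore their normal cones are $C+\R_{\geq0}x$ and $C+\R_{\geq0}y$, which are pyramids over $C$.

Triangulate the normal fan of $\Pi$ without new rays, keeping it projective (see \cite[Proposition 11.1.7]{CLS}). Each pyramid is then triangulated by joining its apex to the triangulation of $C$. Let $\delta$ be a maximal simplex of $C$ containing $\alpha$. Its poles are $x,y$. The edges $J_\tau$ are disjoint, which gives the last assertion.
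\end{proof}

We apply this twice, to obtain the base and the fiber of a toric bundle.

\begin{lem}\label{lm:base}
There is a sphere $B$ of rank $8$ with a nonsingular fan $\beta$, having vertices $x_v,y_v$ for each vertex $v$ of $\Gamma$ and vertices $x_{vw},y_{vw}$ for each edge $vw$, such that
$$\beta(y_v)=-\beta(x_v),\qquad \beta(x_{vw})=\beta(x_v)+\beta(x_w)=-\beta(y_{vw}).$$
Moreover, $B$ contains locks on all the triples
$$(x_v,y_v;\emptyset),\quad(x_{vw},y_{vw};\emptyset),\quad(x_v,x_w;x_{vw}),\quad(y_v,y_w;y_{vw}).$$
Apart from the vertex of $\alpha$, if any, the walls of these locks contain none of the named vertices. No facet contains two of these walls.
\end{lem}

\begin{proof}
Number the vertices in each of the two classes of $\Gamma$. In $\Z^6$, assign to the $i$-th vertex $v$ of the first or second class the vector
$$x_v=(1,0,i,i^2,0,0)\quad\text{or}\quad x_v=(1,1,0,0,i,i^2),$$
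respectively. Put $y_v=-x_v$. The convex hull of the $x_v$ is the join of two polygons, and it is a facet of the convex hull of all $x_v$ and $y_v$. So for each edge $vw$ of $\Gamma$, the pairs $x_vx_w$ and $y_vy_w$ span edges of this polytope. They are regular, as the first two coordinates show.

Take the fan over the faces, and triangulate it projectively without new rays. Subdivide these edges at $x_{vw}=x_v+x_w$ and $y_{vw}=y_v+y_w$. Now Lemma~\ref{lm:prescribe} applies to the listed triples. Apply Lemma~\ref{lm:expand} to each of the resulting walls, and finally apply (F3). Different locks are built from different new vertices, so the last two assertions hold.
\end{proof}

\begin{lem}\label{lm:fiber}
There is a sphere $T$ of rank $5$, having two vertices $a,a'$ for each direction $a$, with the following properties.
\begin{enumerate}
\item The sets $\{e,f\}$ and $\{e,g_l,h_l\}$ are faces.
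\item For each direction $a$ there is a wall $\varepsilon_a$ with poles $a,a'$.
\item There is a facet $\varphi$ that contains neither $e'$ nor $f'$, and contains no $\varepsilon_a$.
\item For every $t\in\Z^{s+1}$ there is a nonsingular fan on $T$ in which $a'=-a$ for all $a$, and $h_l-g_l=f-t_le$ for all $l$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the fan in $\Z^2$ whose vectors are
$$f=(1,0),\qquad g_l=(2l,1),\qquad h_l=(2l+1,1),$$
and their negatives $f',g_l',h_l'$. It is projective, and $\{g_l,h_l\}$ is a regular face. Apply Lemma~\ref{lm:prescribe} to the triples $(a,a';\emptyset)$. Then apply Lemma~\ref{lm:wall} to each resulting wall with $\gamma=\emptyset$, and finally apply (F3). We obtain a nonsingular fan on a sphere $T_0$ of rank $4$. It has the faces $\{g_l,h_l\}$, and a wall $\rho_a$ with poles $a,a'$ for each $a\neq e$.

Put $T=T_0*\{e,e'\}$, and let
$$\varepsilon_a=\rho_ae'\quad(a\neq e),\qquad\varepsilon_e=\rho_ff',\qquad\varphi=\rho_ffe.$$
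Then (1)--(3) hold. For (4), use the lattice $\Z^4\oplus\Z e$ and put $e'=-e$. Add $-t_le$ to the label of $h_l$, and add $t_le$ to that of $h_l'$. By (F2) this is a nonsingular fan.
\end{proof}

\section{Construction of the spheres $K_D$}

We first treat $n=13$. Call the vertices $E_0$, $E_s$ and $F_0$ of $\Gamma$ \emph{anchors}. We attach the direction $e$ to the first two and the direction $f$ to the third.

Start with $B*T$. For each anchor $v$ with direction $a$, subdivide the edge $x_va'$ stellarly, and call the new vertex $b_v$. Then make the following insertions.
\begin{enumerate}
\item[(A)] For each edge $vw$ of $\Gamma$, take a wall $\rho$ of the lock on $(x_v,x_w;x_{vw})$ in $B$. Make an insertion (I) with center $\rho\cup\varphi$ and $\alpha=\{x_{vw}\}$. Do the same for $(y_v,y_w;y_{vw})$.
\item[(B)] For each edge $vw$ of color $a$, take a wall $\rho$ of the lock on $(x_{vw},y_{vw};\emptyset)$. Make an insertion (II) with center $\rho\cup\varepsilon_a$. It creates a lock on $(x_{vw},y_{vw};a)$.
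\item[(C)] For each anchor $v$ with direction $a$, take three walls $\rho_1,\rho_2,\rho_3$ of the lock on $(x_v,y_v;\emptyset)$. The link of $\rho_i\cup\varepsilon_a$ is now the pentagon with consecutive vertices $x_v,a,y_v,a',b_v$. Make three insertions (I), as in the table.
\end{enumerate}
$$\begin{tabular}{c|c|c}
center & poles & $\alpha$\\
\hline
$\rho_1\cup\varepsilon_a\cup\{a\}$ & $x_v,\ y_v$ & $\{a\}$\\
$\rho_2\cup\varepsilon_a\cup\{a'\}$ & $b_v,\ y_v$ & $\emptyset$\\
$\rho_3\cup\varepsilon_a\cup\{x_v\}$ & $b_v,\ a$ & $\{x_v\}$\\
\end{tabular}$$

The three stellar subdivisions do not affect the stars used in (A), because $e',f'\notin\varphi$. They do not affect those used in (B), which contain no vertex $x_v$. Different centers contain different walls of $B$. By Lemma~\ref{lm:base}, no facet contains two centers, so the insertions do not interfere with one another. Let $K_D$ be the resulting sphere.

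Every choice made in Sections 3--6 is a choice of finite data subject to checkable conditions, and we have shown that it is possible. So $K_D$ can be computed from $D$ by exhaustive search. No solution of $\mathcal S$ enters its definition.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $t$ be a solution of $\mathcal S$. Label $T$ as in Lemma~\ref{lm:fiber}(4), in a lattice $M$ of rank $5$. Take the drawing $(u_v)$ in $M$ given by Lemma~\ref{lm:drawing}(1). In $\Z^8\oplus M$, label the vertices of $B$ by
$$x_v\mapsto(\beta(x_v),u_v),\qquad x_{vw}\mapsto(\beta(x_{vw}),u_v+u_w),$$
and by $z\mapsto(\beta(z),0)$ for all other vertices $z$. By (F2), this gives a nonsingular fan on $B*T$. In it we have
$$x_v+x_w=x_{vw},\qquad y_v+y_w=y_{vw},\qquad x_{vw}+y_{vw}=u_v+u_w\in\Z a,$$
where $a$ is the color of $vw$. These are the hypotheses of Corollary~\ref{cor:insert} for (A) and (B).

\vskip .2cm

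We prove (2). If $D$ has a zero, choose $t$ with $t_s=1$. Then $x_v+y_v=u_v=a$ for each anchor $v$ with direction $a$. The label $b_v=x_v+a'$ makes the stellar subdivision a nonsingular fan, and
\begin{equation}\label{eq:anchor}
x_v+y_v=a,\qquad b_v+y_v=0,\qquad b_v+a=x_v.
\end{equation}
These are the hypotheses for (C). By Corollary~\ref{cor:insert}, $K_D$ has a nonsingular fan.

\vskip .2cm

We prove (1). Choose $t$ with $t_s=-1$, which is always possible. Only the anchor $v=E_s$ behaves differently, since now $u_v=-e$. Label its new vertex by $b_v=x_v-e'$. This still gives a characteristic function, and \eqref{eq:anchor} holds with $-e$ in place of $a$. Changing the sign of a label does not affect regularity. So we may change the sign of $e$ while applying Corollary~\ref{cor:insert} to these three insertions, and then change it back. Thus $K_D$ has a characteristic function.

\vskip .2cm

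We prove (3). Fix a positive characteristic function on $K_D$. From now on each vertex stands for its label under this function. Put
$$u_v=x_v+y_v.$$
We show that these vectors form a drawing to which Lemma~\ref{lm:drawing}(2) applies.

First, the faces $\{e,f\}$ and $\{e,g_l,h_l\}$ of $T$ contain no subdivided edge and no center. So they are faces of $K_D$, and the independence hypotheses hold.

Second, join the locks of $B$ on $(x_v,y_v;\emptyset)$ and $(x_{vw},y_{vw};\emptyset)$ with $\varphi$. This gives locks of $B*T$ on $(x_v,y_v;\varphi)$ and $(x_{vw},y_{vw};\varphi)$. Their faces contain no subdivided edge, since $e',f'\notin\varphi$. They contain no center of type (B) or (C), since $\varepsilon_a\not\subseteq\varphi$. They contain no center of type (A), since those are built on the walls of other locks of $B$. Hence these locks survive in $K_D$, and Lemma~\ref{lm:lock} gives
\begin{equation}\label{eq:modphi}
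u_v\equiv0,\qquad x_{vw}+y_{vw}\equiv0\pmod{\langle\varphi\rangle}.
\end{equation}

Third, let $vw$ be an edge of color $a$. By (A), (B) and Lemma~\ref{lm:lock}, there are integers $c,c'$ with
$$x_v+x_w=c\,x_{vw},\qquad y_v+y_w=c'y_{vw},\qquad x_{vw}+y_{vw}\in\Z a.$$
Adding the first two equations and using \eqref{eq:modphi}, we find $(c-c')x_{vw}\in\langle\varphi\rangle$. Since $\varphi x_{vw}$ is a face, $c=c'$. Therefore
$$u_v+u_w=c(x_{vw}+y_{vw})\in\Z a.$$
So $(u_v)$ is a drawing of $\Gamma$.

Fourth, let $v$ be an anchor with direction $a$. By (C) and Lemma~\ref{lm:lock}, there are integers $k,k'$ with
$$x_v+y_v=ka,\qquad b_v+y_v=0,\qquad b_v+a=k'x_v.$$
Eliminating $y_v$ and $b_v$ gives $(1-k)a=(k'-1)x_v$. The vertices $a$ and $x_v$ span an edge, as the first of these locks shows. Hence $k=1$ and $u_v=a$.

Thus $u_{E_0}=u_{E_s}=e$ and $u_{F_0}=f$. By Lemma~\ref{lm:drawing}(2), $\mathcal S$ has an integer solution with $t_s=1$. So $D$ has an integer zero.

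\vskip .2cm

For $n>13$, take the join of the sphere above with the boundary of the $(n-13)$-simplex. Statements (1) and (2) persist by taking products with the fan of projective space. The original sphere is the link of a facet of the new factor. A positive characteristic function induces one on every link, with values in the quotient lattice. So (3) persists too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undecidable}]
Let $P_D$ be the simple polytope dual to $K_D$. By Theorem~\ref{th:main}(1), it carries a quasitoric manifold. By (2) and (3), each of the two properties holds for $P_D$ exactly when $D$ has an integer zero. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, no algorithm decides whether an integer polynomial has an integer zero.
\end{proof}

\begin{rem}
The graph of $P_D$, together with its connection, determines all faces of $P_D$ (compare the nests of \cite{BL}). So it is also undecidable whether a regular graph with a connection is the moment graph of a toric manifold.
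\end{rem}

Whether a given labelling is a nonsingular fan can be checked in finitely many steps. Hence the theorem shows that the smallest fan on a sphere can be extremely large.

\begin{cor}
Fix $n\geq13$. Let $R(m)$ be the least integer with the following property: every sphere of rank $n$ with at most $m$ vertices that has a nonsingular fan has one in $\Z^n$ with all coordinates at most $R(m)$ in absolute value. Then $R$ is not bounded above by any computable function.
\end{cor}

\begin{proof}
A computable bound would reduce question (Q1) to a finite search.
\end{proof}

\begin{thebibliography}{GKS}
\bibitem[B]{B}{V. V. Batyrev, \emph{On the classification of smooth projective toric varieties}, T\^ohoku Math. J. \textbf{43} (1991), 569--585.}
\bibitem[BL]{BL}{Z. Bao, Z. L\"u, \emph{Manifolds associated with $(\Z_2)^{n+1}$-colored regular graphs}, arXiv preprint, September 2006.}
\bibitem[BS]{BS}{Dj. Barali\'c, R. \v Skrekovski, \emph{Upper bound $2^n-1$ for chromatic number of orbit polytope of a small cover is attained for every $n\geq4$}, arXiv:2611.31219.}
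\bibitem[CJ]{CJ}{S. Choi, H. Jang, \emph{A finite-geometric obstruction and a polytopal separation of Buchstaber invariants}, arXiv:2610.07631.}
\bibitem[CJV]{CJV}{S. Choi, H. Jang, M. Vall\'ee, \emph{The characterization of $(n-1)$-spheres with $n+4$ vertices having maximal Buchstaber number}, arXiv:2301.00806.}
\bibitem[CLS]{CLS}{D. Cox, J. Little, H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics \textbf{124}, Amer. Math. Soc., 2011.}
\bibitem[CP]{CP}{S. Choi, H. Park, \emph{Wedge operations and torus symmetries}, T\^ohoku Math. J. \textbf{68} (2016), 91--138.}
\bibitem[De]{De}{M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. \textbf{3} (1970), 507--588.}
\bibitem[DJ]{DJ}{M. Davis, T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. \textbf{62} (1991), 417--451.}
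\bibitem[Dl]{Dl}{C. Delaunay, \emph{On hyperbolicity of toric real threefolds}, Int. Math. Res. Not. (2005), 3191--3201.}
\bibitem[GKS]{GKS}{J. Gretenkort, P. Kleinschmidt, B. Sturmfels, \emph{On the existence of certain smooth toric varieties}, Discrete Comput. Geom. \textbf{5} (1990), 255--262.}
\bibitem[Kl]{Kl}{P. Kleinschmidt, \emph{A classification of toric varieties with few generators}, Aequationes Math. \textbf{35} (1988), 254--266.}
\bibitem[Ku]{Ku}{A. A. Kustarev, \emph{Equivariant almost complex structures on quasitoric manifolds}, Proc. Steklov Inst. Math. \textbf{266} (2009), 133--141.}
\bibitem[Ma]{Ma}{Yu. V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.}
\bibitem[Mn]{Mn}{N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.}
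\bibitem[S1]{S1}{Y. Suyama, \emph{Examples of toric manifolds which are not quasitoric manifolds}, Algebr. Geom. Topol. \textbf{14} (2014), 3097--3106.}
\bibitem[S2]{S2}{Y. Suyama, \emph{Simplicial $2$-spheres obtained from non-singular complete fans}, Far Eastern Math. J. \textbf{15} (2015), 277--288.}
\bibitem[St]{St}{B. Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. \textbf{17} (1987), 121--124.}
\bibitem[Z]{Z}{G. M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics \textbf{152}, Springer, 1995.}
\end{thebibliography}
\end{document}
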